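\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\M{{\mathcal M}}
\def\CC{{\mathcal C}}

\begin{document}

\title[Positivity of products of generalized Cauchy transforms]
{On positivity of products and liftings of generalized Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Gomilko--Tomilov product formula for generalized Stieltjes
transforms to measures on the whole real line, describe all real representing
measures of a product, and decide when one of them is positive. No restriction
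is put on the orders, the supports or the size of the measures. We find all
orders for which products, or liftings to a higher order, always have a
positive representing measure. We also find all orders for which positivity
depends only on the size of the measures, and give the criterion in each case.
This answers two questions of Gomilko and Tomilov.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the product formula for generalized Stieltjes transforms when the
measures may spread over the whole real line. For $\alpha>0$ let $\M_\alpha$
be the Banach space of real Radon measures $\mu$ on $\R$ with
$\|\mu\|_\alpha:=\int(1+|t|)^{-\alpha}|\mu|(dt)<\infty$, and let $\M_\alpha^+$
be its positive cone. The generalized Cauchy transform of $\mu\in\M_\alpha$ is
\[
C_\alpha[\mu](z)=\int_\R\frac{\mu(dt)}{(z+t)^\alpha},
\qquad z\in\C^+:=\{\operatorname{Im}z>0\},
\]
and we put $\CC_\alpha:=C_\alpha(\M^+_\alpha)$. Measures on $[0,\infty)$ give
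the generalized Stieltjes transforms.

For positive measures on $[0,\infty)$, Hirschman and Widder
\cite[VII.7.4]{HW} showed that
\begin{equation}\label{prod}
C_{\alpha_1}[\mu_1]\,C_{\alpha_2}[\mu_2]=C_{\alpha_1+\alpha_2}[\mu]
\end{equation}
with a positive $\mu$. In the same setting, every transform can be
\emph{lifted}, that is, written as a transform of any higher order of a
positive measure \cite[Theorem 3]{KP}. An analogue of \eqref{prod} for the
circle is in \cite{BHMW}. Gomilko and Tomilov \cite[Theorem 3.1]{GT} computed
the measure $\mu$, which they named the Stieltjes convolution of $\mu_1$ and
$\mu_2$, and estimated its norm.

On the real line the integral defining this convolution may diverge. As far as
we know, the strongest results here are those of \cite[Section 7]{GT}. The
convolution still solves \eqref{prod} under an additional size assumption, and
in general there is a complex solution \cite[Theorems 7.1 and 7.6]{GT}.
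Criteria for a positive solution are known when $\alpha_1+\alpha_2=1$, and when
$\alpha_1=\alpha_2=1$ and the supports are separated by a point
\cite[Theorems 7.10 and 7.8]{GT}. For liftings, one has
$\CC_\alpha\subset\CC_{\alpha+2}$, and there are criteria for passing from
order $1$ to order $2$ and from order $\alpha<1$ to order $1$
\cite[Corollary 7.15, Theorems 7.16 and 7.18]{GT}. Both problems are posed for
general orders in \cite[Section 8.2]{GT}.

We solve both. Our starting point, Theorem \ref{main}, is an explicit
renormalized convolution which always converges. It yields all real solutions
of \eqref{prod} and a necessary and sufficient condition for a positive one.
Liftings are included as the case where $\mu_2$ is a point mass at $+\infty$.

Next, Theorem \ref{incl} lists all inclusions
$\CC_{\alpha_1}\cdots\CC_{\alpha_N}\subset\CC_\gamma$. In particular,
\[
\CC_{\alpha_1}\CC_{\alpha_2}\subset\CC_{\alpha_1+\alpha_2}
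\quad\Longleftrightarrow\quad
\alpha_1+\alpha_2<1\ \text{ or }\ \alpha_1,\alpha_2\in2\N,
\]
and $\CC_\alpha\subset\CC_\gamma$ exactly when $\gamma=\alpha+2l$ or
$\alpha+2l<\gamma<2l+1$ for some integer $l\ge0$.

Finally, we ask when the general criterion reduces to a condition on the size
of the measures, as it does in the cases treated in \cite{GT}. Let
$\alpha_1+\alpha_2>1$, and let $\theta\in(0,2]$ be such that
$\alpha_1+\alpha_2-\theta$ is an odd integer. We show that
\begin{equation}\label{size}
\iint_{st<0}\frac{\min(|s|,|t|)^{\theta}}{(1+|s|)^{\alpha_1}(1+|t|)^{\alpha_2}}
\,\mu_1(ds)\,\mu_2(dt)<\infty
\end{equation}
always guarantees a positive solution of \eqref{prod}. Theorem \ref{sizeprod}
identifies the orders for which \eqref{size} is also necessary; they include
all such orders with $\alpha_1,\alpha_2\le1$. For every other pair of orders,
except two even integers, decreasing the measures can destroy positivity, so no
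size criterion exists. Theorem \ref{sizelift} gives the corresponding complete
picture for liftings.

\section{Notation and preliminary facts}

We use principal branches of powers and identify absolutely continuous measures
with their densities. We let $\N=\{1,2,\dots\}$, and $t_\pm^{a}=|t|^a$ if
$\pm t>0$ and $t_\pm^a=0$ otherwise. Constants in $\lesssim$ and $\asymp$
depend only on the orders, unless we say otherwise. If $v$ is smooth near $0$,
then $T_jv$ is the sum of the terms of degree less than $j$ in its Taylor
series at $0$; thus $T_0v=0$.

For an order $\gamma>0$ put
\[
d:=\lceil\gamma\rceil-1,\qquad\text{so that}\qquad \gamma-1\le d<\gamma .
\]
A polynomial lies in $\M_\gamma$ if and only if its degree is less than
$\gamma-1$, or equivalently less than $d$. If $\gamma>1$, write
\[
\gamma=m+1+\theta,\qquad m\in\{0,2,4,\dots\},\quad\theta\in(0,2].
\]
If $\lceil\gamma\rceil$ is even, then $\theta\le1$ and $d=m+1$. Otherwise
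$d=m+2$.

For $z\in\C^+$ and $R>0$ we have $|Rz+t|\ge c_z(R+|t|)$. Hence
\begin{equation}\label{decay}
\lim_{R\to\infty}C_\alpha[\mu](Rz)=0,\qquad\mu\in\M_\alpha .
\end{equation}
We need two classical beta integrals. Let the random variable $\xi$ have the
beta law with parameters $\alpha_1,\alpha_2$, whose density on $(0,1)$ is
$x^{\alpha_1-1}(1-x)^{\alpha_2-1}/B(\alpha_1,\alpha_2)$. If $X,Y>0$ or
$X,Y\in\C^+$, then
\begin{equation}\label{beta}
\E\,(\xi X+(1-\xi)Y)^{-\alpha_1-\alpha_2}=X^{-\alpha_1}Y^{-\alpha_2}.
\end{equation}
For $0<\sigma<\gamma$,
\begin{equation}\label{power}
C_\gamma[c_+t_+^{\sigma-1}+c_-t_-^{\sigma-1}](z)
=B(\sigma,\gamma-\sigma)\,(c_++c_-e^{-i\pi\sigma})\,z^{\sigma-\gamma}.
\end{equation}

We first determine the kernel of $C_\gamma$. Special cases with integer
$\gamma$ are in \cite[Lemma 7.7]{GT} and \cite[Lemma 2.1]{So}.

\begin{lemma}\label{kernel}
A measure $\mu\in\M_\gamma$ satisfies $C_\gamma[\mu]=0$ if and only if it is a
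polynomial, necessarily of degree less than $d$.
\end{lemma}

\begin{proof}
The ``if'' part is Cauchy's theorem in the upper half-plane. Conversely, let
$C_\gamma[\mu]=0$. Choose integers $n>\gamma$ and $j$ with
$\eta:=\gamma+j-n>0$. Differentiation gives $C_{\gamma+j}[\mu]=0$, so by
Fubini's theorem
\[
0=\int_0^\infty y^{\eta-1}C_{\gamma+j}[\mu](z+iy)\,dy
=i^{-\eta}B(\eta,n)\,C_n[\mu](z).
\]
Taking imaginary parts, we get $\int P_y^{(n-1)}(x+t)\mu(dt)=0$ for all
$x\in\R$ and $y>0$, where $P_y$ is the Poisson kernel. Thus
$\int(P_y*\varphi)^{(n-1)}d\mu=0$ for $\varphi\in C_c^\infty(\R)$. The integrand
is $O((1+|t|)^{-n})$ uniformly in $y\le1$, and it tends to $\varphi^{(n-1)}$ as
$y\to0$. So the distribution $\mu^{(n-1)}$ vanishes.
\end{proof}

Put $[F]_\gamma:=\inf\{\|\mu\|_\gamma:\mu\in\M_\gamma^+,\ C_\gamma[\mu]=F\}$.
This quantity is countably subadditive, and it is finite exactly on
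$\CC_\gamma$. It obeys a uniform boundedness principle.

\begin{lemma}\label{baire}
Let $X$ be a nonempty closed subset of
$\M^+_{\alpha_1}\times\dots\times\M^+_{\alpha_N}$. If
$[\prod_jC_{\alpha_j}[\mu_j]]_\gamma$ is finite on $X$, then it is bounded on
some nonempty relatively open subset of $X$.
\end{lemma}

\begin{proof}
By Baire's theorem it suffices to prove lower semicontinuity. Convergence in
$X$ implies pointwise convergence $F_n\to F$ of the products. Let
$F_n=C_\gamma[\lambda_n]$ with $\lambda_n\ge0$ and $\|\lambda_n\|_\gamma\le M$.
The function $(1+|\tau|)^\gamma(z+\tau)^{-\gamma}$ is continuous on
$[-\infty,\infty]$, and its values at $\pm\infty$ do not depend on $z$. A
weak$^*$ limit point of $(1+|\tau|)^{-\gamma}\lambda_n$ on $[-\infty,\infty]$
therefore gives $F=c+C_\gamma[\lambda]$ with $\lambda\ge0$ and
$\|\lambda\|_\gamma\le M$. By \eqref{decay}, $c=0$.
\end{proof}

\section{Measures in the product formula on the real line}\label{secmain}

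Fix $\alpha_1,\alpha_2>0$, and let $\gamma=\alpha_1+\alpha_2$ and
$B=B(\alpha_1,\alpha_2)$. By a \emph{pair} we mean $(\mu_1,\mu_2)$ with
$\mu_j\in\M^+_{\alpha_j}$. It is \emph{admissible} if
\[
F:=C_{\alpha_1}[\mu_1]\,C_{\alpha_2}[\mu_2]\in\CC_\gamma .
\]
To cover liftings we also allow $\mu_2=\delta_\infty$, and agree that
$(z+t)^{-\alpha_2}$ and $(1+|t|)^{-\alpha_2}$ equal $1$ for $t=\infty$. So
$(\mu_1,\delta_\infty)$ is admissible if and only if
$C_{\alpha_1}[\mu_1]\in\CC_\gamma$.

For real $s\ne t$ let
\[
k_{s,t}(\tau)=\frac{|\tau-s|^{\alpha_2-1}|t-\tau|^{\alpha_1-1}}{B\,|t-s|^{\gamma-1}}
\]
if $\tau$ is strictly between $s$ and $t$, and $k_{s,t}(\tau)=0$ otherwise. Put
also $k_{s,s}=\delta_s$ and $k_{s,\infty}(\tau)=(\tau-s)_+^{\alpha_2-1}/B$. For
finite $t$, $k_{s,t}$ is the law of $\xi s+(1-\xi)t$. By \eqref{beta} and
\eqref{power},
\begin{equation}\label{elem}
C_\gamma[k_{s,t}](z)=(z+s)^{-\alpha_1}(z+t)^{-\alpha_2},
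\end{equation}
and this remains true for real $z>-\min(s,t)$. The Stieltjes convolution of
\cite{GT} is obtained by integrating these kernels:
\[
\mu_1\otimes\mu_2=\iint k_{s,t}\,\mu_1(ds)\,\mu_2(dt).
\]
It can diverge when $s$ and $t$ are large and of opposite signs. We remove the
divergence by the Mittag-Leffler device of subtracting Taylor polynomials. Write
\begin{gather*}
w=(1+|s|)^{-\alpha_1}(1+|t|)^{-\alpha_2},\qquad h=\min(|s|,|t|),\\
\Omega=\{(s,t):st<0,\ h>1\}.
\end{gather*}

\begin{lemma}\label{est}
\textup{(i)} Let $L\ge1$. If $s,t\ge-L$ or $s,t\le L$, then
$\|k_{s,t}\|_\gamma\lesssim w$, with a constant depending on $L$.

\textup{(ii)} If $(s,t)\in\Omega$, $k=k_{s,t}$ and $0\le j\le d$, then
\begin{align}
|k-T_jk|(\tau)&\lesssim wh^{\gamma-1-j}|\tau|^j,\qquad|\tau|\le h/2,\label{e1}\\
(T_jk-k)(\tau)&\lesssim wh^{\gamma-1-j}|\tau|^j,\qquad\tau\in\R,\label{e2}\\
\int_{|\tau|>h/2}|k-T_jk|\,\frac{d\tau}{|\tau|^{\gamma}}&\lesssim w.\label{e3}
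\end{align}
\end{lemma}

\begin{proof}
(i) On $[-L,\infty)$ the weights $1+|\tau|$ and $L+1+\tau$ are comparable, so we
may use \eqref{elem} with $z=L+1$. The other case follows by reflection.

(ii) Between $s$ and $t$ we have
\begin{equation}\label{factor}
k(\tau)=k(0)(1-\tau/s)^{\alpha_2-1}(1-\tau/t)^{\alpha_1-1},
\qquad k(0)\asymp wh^{\gamma-1}.
\end{equation}
This function is analytic in the disc $|\tau|<h$, and its modulus is
$\lesssim k(0)$ for $|\tau|\le3h/4$. Cauchy's estimates give \eqref{e1}, and also
\[
|T_jk(\tau)|\lesssim wh^{\gamma-1}(|\tau|/h)^{j-1},\qquad|\tau|\ge h/2 .
\]
Since $k\ge0$, this yields \eqref{e2}. Since $j<\gamma$, it also bounds the
contribution of $T_jk$ to \eqref{e3}. For the contribution of $k$ we may assume,
by symmetry, that $s=-h$ and $t=bh$ with $1\le b\le\infty$. It is then
comparable to
\[
w\int_{|x|>1/2}(1+x)_+^{\alpha_2-1}(1-x/b)_+^{\alpha_1-1}|x|^{-\gamma}dx .
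\]
The integral over $(-1,-1/2)$ is bounded uniformly in $b$. On $(1/2,b)$ the
integrand is $\lesssim x^{-\alpha_1-1}(1-x/b)^{\alpha_1-1}$. Splitting at $b/2$,
we see that its integral is $\lesssim1+b^{-\alpha_1}$.
\end{proof}

By (i), if one measure of a pair has compact support in $\R$, then
$\mu_1\otimes\mu_2\in\M^+_\gamma$ and $F=C_\gamma[\mu_1\otimes\mu_2]$, as in
\cite[Corollary 7.3]{GT}. For a general pair put
\[
\widetilde k_{s,t}=
\begin{cases}k_{s,t}-T_dk_{s,t},&(s,t)\in\Omega,\\
k_{s,t},&(s,t)\notin\Omega,\end{cases}
\]
and define
\begin{equation}\label{defu}
\begin{split}
u(\tau)&=\iint_{s\ne t}\widetilde k_{s,t}(\tau)\,\mu_1(ds)\,\mu_2(dt),\\
\mu_*(d\tau)&=u(\tau)\,d\tau+\mu_1(\{\tau\})\,\mu_2(d\tau).
\end{split}
\end{equation}
For measures on $[0,\infty)$ this is the formula of \cite[Theorem 3.1]{GT}.

\begin{theorem}\label{main}
For every pair, the integral in \eqref{defu} converges absolutely for almost
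all $\tau$, and the following hold.
\begin{itemize}
\item[(i)] There is $\mu\in\M_\gamma$ with $F=C_\gamma[\mu]$ if and only if
$u\in\M_\gamma$. In that case the solutions are precisely $\mu=\mu_*+p$, where
$p$ is a real polynomial of degree less than $\gamma-1$.
\item[(ii)] If $\gamma\notin\N$, or if $\alpha_1,\alpha_2\in\N$, then always
$u\in\M_\gamma$, and
$\|\mu_*\|_\gamma\lesssim\|\mu_1\|_{\alpha_1}\|\mu_2\|_{\alpha_2}$.
\item[(iii)] For $\gamma\le1$, the pair is admissible if and only if
$u\in\M_\gamma$. For $\gamma>1$, it is admissible if and only if
$u\in\M_\gamma$ and
\begin{equation}\label{crit}
u(\tau)\ge c\,\tau^{m+1}-K\tau^m\qquad\text{for a.e. }|\tau|\ge1
\end{equation}
with some $K\ge0$ and $c\in\R$, where $c=0$ if $\lceil\gamma\rceil$ is even.
\end{itemize}
\end{theorem}

\begin{proof}
For $R\ge1$ let $q_R(\lambda)=\int R(R+|\tau|)^{-\gamma-1}|\lambda|(d\tau)$.
Then $q_1(\lambda)=\|\lambda\|_{\gamma+1}$ and
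$q_R(\lambda)\le\|\lambda\|_\gamma$. If $\lambda\in\M_\gamma$, then
$q_R(\lambda)\to0$ as $R\to\infty$.

Since $d\ge\gamma-1$, \eqref{e1} gives
$|\widetilde k_{s,t}(\tau)|\lesssim w|\tau|^{\gamma-1}$ for $(s,t)\in\Omega$ and
$|\tau|\le h/2$. With \eqref{e3} and Lemma \ref{est}(i), this shows that
$q_R(\widetilde k_{s,t})\lesssim w$ for all $s,t$ and $R\ge1$. Moreover, each
$\widetilde k_{s,t}$ lies in $\M_\gamma$. By Fubini's theorem and dominated
convergence, $u$ is well defined,
\[
\mu_*=\iint\widetilde k_{s,t}\,\mu_1(ds)\,\mu_2(dt)\in\M_{\gamma+1},
\qquad\text{and}\qquad \lim_{R\to\infty}q_R(\mu_*)=0.
\]
By Lemma \ref{kernel}, \eqref{elem} holds for $\widetilde k_{s,t}$ as well.
Differentiating it in $z$ and integrating in $s,t$, we get
$F'=-\gamma C_{\gamma+1}[\mu_*]$.

(i) The atomic part of $\mu_*$ always lies in $\M_\gamma$. So if
$u\in\M_\gamma$, then $F-C_\gamma[\mu_*]$ is constant, and it is zero by
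\eqref{decay}. Conversely, let $F=C_\gamma[\mu]$. Then $p=\mu-\mu_*$ is a
polynomial, by Lemma \ref{kernel} for the order $\gamma+1$, and $q_R(p)\to0$.
If $p\ne0$, then $q_R(p)$ is of exact order $R^{\deg p+1-\gamma}$, so
$\deg p<\gamma-1$. Hence $\mu_*\in\M_\gamma$. Lemma \ref{kernel} now describes
all solutions.

(ii) It suffices to show that $\|\widetilde k_{s,t}\|_\gamma\lesssim w$, and only
the region $(s,t)\in\Omega$, $|\tau|\le h/2$ remains to be estimated. If
$\gamma\notin\N$, use \eqref{e1} and
$h^{\gamma-1-d}\int_0^h\tau^{d-\gamma}d\tau\lesssim1$. If
$\alpha_1,\alpha_2\in\N$, then \eqref{factor} is a polynomial of degree less
than $d$, so $\widetilde k_{s,t}$ vanishes in this region.

(iii) The measure $\mu_*+p$ is positive if and only if $u+p\ge0$ a.e. If
$\gamma\le1$, then $d=0$ and $u\ge0$. If $\gamma>1$, then $u+p\ge0$ with
$\deg p<d$ implies \eqref{crit}. Conversely, \eqref{e2} with $j=d$ shows that
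$u$ is bounded below on bounded sets. So \eqref{crit} gives $u+p\ge0$ for
$p=-c\tau^{m+1}+K\tau^m+K'$ with $K'$ large.
\end{proof}

\begin{corollary}\label{suff}
If $\gamma>1$, then
\[
[F]_\gamma\lesssim\iint w\,(1+\chi_\Omega h^\theta)\,\mu_1(ds)\,\mu_2(dt).
\]
In particular, every pair satisfying \eqref{size} is admissible.
\end{corollary}

\begin{proof}
Let $(s,t)\in\Omega$. By \eqref{e2}, the function
$k_{s,t}-T_mk_{s,t}+Kwh^\theta\tau^m$ is nonnegative for a suitable
$K=K(\alpha_1,\alpha_2)$. It has the same transform as $k_{s,t}$, and its norm
is $\lesssim wh^\theta$ by \eqref{e1} and \eqref{e3}. Integrate these functions
over $\Omega$, and $k_{s,t}$ over its complement.
\end{proof}

\begin{remark}
For $\gamma>1$ and $(s,t)\in\Omega$, \eqref{factor} and \eqref{e3} give
$\|k_{s,t}\|_\gamma\asymp wh^{\gamma-1}$. So the hypothesis of
\cite[Theorem 7.1]{GT} is \eqref{size} with the exponent $\gamma-1$ in place of
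$\theta$. Note that $\theta<\gamma-1$ whenever $\gamma>3$.
\end{remark}

We record the sign of $\widetilde k_{s,\infty}$ for $s<-1$ in two cases. If
$\alpha_2\ge d$, the $d$-th distributional derivative of $k_{s,\infty}$ is a
positive measure. The integral form of Taylor's remainder then gives
\begin{equation}\label{sign1}
\tau^d\,\widetilde k_{s,\infty}(\tau)\ge0\qquad(\alpha_2\ge d).
\end{equation}
If $\alpha_2\in\N$, then $T_dk_{s,\infty}=(\tau-s)^{\alpha_2-1}/B$, so that
\begin{equation}\label{sign2}
B\,\widetilde k_{s,\infty}(\tau)=(-1)^{\alpha_2}(s-\tau)_+^{\alpha_2-1}
\quad\text{a.e.}\qquad(\alpha_2\in\N).
\end{equation}

\section{Orders for which positivity is always preserved}

In this section the number of factors and the target order are arbitrary.

\begin{theorem}\label{incl}
Let $N\ge1$, $\alpha_1,\dots,\alpha_N,\gamma>0$ and
$A=\alpha_1+\dots+\alpha_N$. Then
$\CC_{\alpha_1}\cdots\CC_{\alpha_N}\subset\CC_\gamma$ if and only if one of the
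following holds:
\begin{itemize}
\item[(a)] $A+2l\le\gamma<2l+1$ for some integer $l\ge0$;
\item[(b)] $\alpha_1,\dots,\alpha_N,\gamma$ are even integers and $\gamma\ge A$;
\item[(c)] $N=1$ and $\gamma-\alpha_1\in\{0,2,4,\dots\}$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} In each situation below Theorem \ref{main}(ii) applies, so
it is enough to see that $\widetilde k_{s,t}\ge0$. Case (c) follows from
\eqref{sign2}. In case (a) we have $A<1$. Nothing is subtracted when the total
order is below $1$, so the product lies in $\CC_A$ by induction. It lifts to
$\CC_\gamma$ by \eqref{sign1} with $d=2l$. In case (b), for two factors and
$(s,t)\in\Omega$, the polynomial \eqref{factor} equals $T_dk_{s,t}$ and is
negative outside the segment joining $s$ and $t$. Thus
$\widetilde k_{s,t}\ge0$. Induction and (c) finish this case.

\emph{Necessity.} Assume the inclusion. Then $z^{-A}\in\CC_\gamma$. Every
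$F\in\CC_\gamma$ satisfies $F(iy)=O(y^{-\gamma})$ as $y\to0$, so $\gamma\ge A$.
Leaving aside the case $N=1$, $\gamma=\alpha_1$, we have $\gamma>\alpha_j$ for
all $j$.

\emph{Step 1: a scale invariant consequence.} Put
$E_\alpha(t,z)=|t|^\alpha(z+t)^{-\alpha}$. This is continuous in
$t\in[-\infty,\infty]$, with $E_\alpha(\infty,z)=1$ and
$E_\alpha(-\infty,z)=e^{-i\pi\alpha}$. We claim that for all
$t_1,\dots,t_N\in[-\infty,\infty]$ there is a finite measure $\rho\ge0$ with
\begin{equation}\label{blow}
\prod_{j=1}^NE_{\alpha_j}(t_j,z)=\int_{[-\infty,\infty]}E_\gamma(x,z)\,\rho(dx),
\qquad z\in\C^+ .
\end{equation}
By Lemma \ref{baire} there are $\mu_j^0\ge0$ and $\epsilon,M>0$ such that
$[\prod_jC_{\alpha_j}[\mu_j^0+\nu_j]]_\gamma<M$ whenever $\nu_j\ge0$ and
$\|\nu_j\|_{\alpha_j}\le\epsilon$. For finite $t_j$ take
$\nu_j=\epsilon|Rt_j|^{\alpha_j}\delta_{Rt_j}$, evaluate at $Rz$, and substitute
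$\tau=Rx$. We obtain
\[
\prod_j\bigl(C_{\alpha_j}[\mu_j^0](Rz)+\epsilon E_{\alpha_j}(t_j,z)\bigr)
=\int_\R\frac{(R^{-1}+|x|)^\gamma}{(z+x)^\gamma}\,\rho_R(dx),
\]
where $\rho_R\ge0$ has mass at most $M$. As $R\to\infty$, the integrand tends
to $E_\gamma(x,z)$ uniformly in $x$. By \eqref{decay} and weak$^*$ compactness,
\eqref{blow} holds with $\rho$ of mass at most $M\epsilon^{-N}$. A second
passage to the limit allows infinite $t_j$.

If some $t_j$ is finite, the left-hand side of \eqref{blow} vanishes at
$i\infty$. The constant contributed by $x=\pm\infty$ is then zero. So this
side equals $C_\gamma[\lambda]$, where
\begin{equation}\label{lam}
\lambda\ge0,\qquad\int|x|^{-\gamma}\lambda(dx)<\infty .
\end{equation}

\emph{Step 2: one factor.} Fix $j$ and put $\eta=\gamma-\alpha_j$. Take
$t_j=-1$ and all other $t_i=\infty$. By \eqref{power} and Lemma \ref{kernel},
$\lambda$ is a positive multiple of
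\[
g(x)=(1+x)_+^{\eta-1}-p(x),\qquad\deg p<d .
\]
By \eqref{lam}, $g\ge0$ and $g$ vanishes at $0$ to an order greater than
$\gamma-1$.

If $\eta\in\N$, this forces $p=(1+x)^{\eta-1}$. Positivity on $(-\infty,-1)$
then shows that $\eta$ is even.

If $\eta\notin\N$, no Taylor coefficient of $(1+x)^{\eta-1}$ vanishes, so the
order of the zero is at most $d$. Hence $\gamma<d+1$, the order equals $d$, and
$p=T_d(1+x)^{\eta-1}$. Positivity near $0$ makes $d$ even. If $d\ge2$, then $p$
has odd degree $d-1$. Positivity near $-\infty$ makes its leading coefficient
positive, and positivity near $+\infty$ gives $\eta\ge d$, hence $\eta>d$. The
last inequality is trivial if $d=0$.

Thus each $j$ satisfies one of the conditions
\[
\text{(I)}\ \ \gamma-\alpha_j\in2\N,\qquad\quad
\text{(II)}\ \ d\text{ is even and }\alpha_j<\gamma-d<1 .
\]
For $N=1$ these give (c) and (a).

\emph{Step 3: $N\ge2$.} If $\gamma\in\N$, then (I) holds for all $j$. For even
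$\gamma$ this is (b). For odd $\gamma$ all $\alpha_j$ are odd. Taking $t_1=1$,
$t_2=\pm\infty$ and all other $t_i=\infty$, we get
$\pm(z+1)^{-\alpha_1}=C_\gamma[\lambda_\pm]$. Then $\lambda_++\lambda_-$ is a
nonzero polynomial of degree less than $\gamma-1$ satisfying \eqref{lam}, which
is impossible.

Let $\gamma\notin\N$, and write $\gamma\equiv\varepsilon\pmod2$ with
$0<|\varepsilon|<1$. Then $\alpha_j\equiv\varepsilon_j\pmod2$, where
$\varepsilon_j=\varepsilon$ in case (I) and
$\varepsilon_j=\alpha_j\in(0,\varepsilon)$ in case (II). Put
$S_r=\varepsilon_1+\dots+\varepsilon_r$. In \eqref{blow} take $t_i=-\infty$ for
$i\le r$ and $t_i=\infty$ for $i>r$, and let $z=iy\to0$. Bounded convergence
gives
\[
e^{-i\pi S_r}\in\{c_++c_-e^{-i\pi\varepsilon}:c_\pm\ge0\}.
\]
If $|S_{r-1}|\le|\varepsilon|$, then $S_r$ has the sign of $\varepsilon$ and
$|S_r|<2$, so this relation forces $|S_r|\le|\varepsilon|$. By induction,
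$\sum_j|\varepsilon_j|\le|\varepsilon|$. Since $N\ge2$, case (I) cannot occur.
Hence $d$ is even and $A\le\gamma-d<1$, which is (a).
\end{proof}

\section{Size criteria for positivity of products}

We return to the notation of Section \ref{secmain}, with $\gamma>1$. Here
$\mu_2\ne\delta_\infty$ unless we say otherwise. A pair $(\mu_1,\mu_2)$
\emph{dominates} $(\nu_1,\nu_2)$ if $0\le\nu_j\le\mu_j$ for $j=1,2$.

\subsection{Necessity of the size condition}

Points $s,t$ of the same sign contribute positively to $u$, and they could
offset the contribution of $\Omega$. For odd orders we rule this out by a test
function adapted to $\mu_1$.

\begin{proposition}\label{odd}
If $\alpha_1,\alpha_2$ are odd integers and $(\mu_1,\mu_2)$ is admissible, then
\[
\iint_\Omega|t-s|^{1-\gamma}\,\mu_1(ds)\,\mu_2(dt)<\infty .
\]
\end{proposition}

\begin{proof}
Here $m=\gamma-2$. For $(s,t)\in\Omega$ let $J$ be the complement of the segment
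joining $s$ and $t$. Then $\widetilde k_{s,t}=-\chi_Jp_{s,t}$ a.e., where
\[
p_{s,t}(\tau)=\frac{(\tau-s)^{\alpha_2-1}(\tau-t)^{\alpha_1-1}}{B\,|t-s|^{\gamma-1}}\ge0 .
\]

We make two reductions. Adding $\delta_2+\delta_{-2}$ to $\mu_1$ preserves
admissibility, so we may assume that $\mu_1$ charges both $(1,\infty)$ and
$(-\infty,-1)$. Next, if $|s|\le1$ and $|\tau|\ge2$, then
$k_{s,t}(\tau)\lesssim w|\tau|^{\alpha_2-1}\le w\tau^m$, and similarly if
$|t|\le1$. So deleting the parts of $\mu_1,\mu_2$ on $[-1,1]$ changes $u$ by
$O(\tau^m)$ at infinity. After this deletion, $u$ vanishes on $(-1,1)$ and is
bounded below on bounded sets. By \eqref{crit} we may thus assume that
$\mu_j([-1,1])=0$ and that $\mu_*\ge-K\tau^m$ on all of $\R$.

For $Y_+,Y_-\ge1$ let $\varphi(\tau)=(Y_\pm+|\tau|)^{-1}$ when $\pm\tau>0$, and
put
\[
D(s,t)=\operatorname{sgn}(st)\,\varphi(s)^{\alpha_1}\varphi(t)^{\alpha_2}
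-\int\varphi^\gamma\,d\widetilde k_{s,t}.
\]
If $st>0$, then $D(s,t)=0$ by \eqref{beta}. Let $(s,t)\in\Omega$. We have
$\varphi(1/x)=|x|/\ell(x)$, where $\ell(x)=1+Y_+x_++Y_-x_-$ is convex. The
substitution $\tau=1/x$, convexity and \eqref{beta} give
\begin{align*}
\int_J\varphi^\gamma p_{s,t}\,d\tau
&=|s|^{-\alpha_1}|t|^{-\alpha_2}\,\E\,\ell\bigl(\xi/s+(1-\xi)/t\bigr)^{-\gamma}\\
&\ge|s|^{-\alpha_1}|t|^{-\alpha_2}\,
\E\,\bigl(\xi\ell(1/s)+(1-\xi)\ell(1/t)\bigr)^{-\gamma}\\
&=\varphi(s)^{\alpha_1}\varphi(t)^{\alpha_2}.
\end{align*}
Hence $D\ge0$ on $\Omega$.

The two functions $Y\mapsto\int_{\pm s>0}(Y+|s|)^{-\alpha_1}\mu_1(ds)$ are
positive and continuous, and they decrease to $0$. So we can let
$Y_+,Y_-\to\infty$ along sequences for which
$\int\operatorname{sgn}(s)\varphi(s)^{\alpha_1}\mu_1(ds)=0$. Then
\[
\iint_\Omega D\,d\mu_1\,d\mu_2=-\int\varphi^\gamma d\mu_*\le K\Lambda,
\qquad
\Lambda:=\int\varphi^\gamma\tau^m\,d\tau=\frac{Y_+^{-1}+Y_-^{-1}}{\gamma-1}.
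\]
Fix $(s,t)\in\Omega$. We have
$\varphi(s)^{\alpha_1}\varphi(t)^{\alpha_2}\le(Y_+Y_-)^{-1}=o(\Lambda)$. The
probability measures $\Lambda^{-1}\varphi^\gamma\tau^md\tau$ tend to zero on
bounded sets. Therefore
\[
\liminf\frac{D(s,t)}{\Lambda}\ge\lim_{|\tau|\to\infty}\frac{p_{s,t}(\tau)}{\tau^m}
=\frac{|t-s|^{1-\gamma}}{B}.
\]
Fatou's lemma completes the proof.
\end{proof}

Multiplication by a power of $z$ reduces other orders to odd ones.

\begin{proposition}\label{nec}
Let $\lceil\alpha_1\rceil$ and $\lceil\alpha_2\rceil$ be odd, let
$\lceil\gamma\rceil$ be even, and let $(\mu_1,\mu_2)$ be admissible. Suppose
that whenever one of $\alpha_1,\alpha_2$ is an integer, the other is at most
$1$. Then \eqref{size} holds. The same is true for $\mu_2=\delta_\infty$, if
the last assumption is replaced by $\alpha_2\notin\N$.
\end{proposition}

\begin{proof}
Put $n_j=\lceil\alpha_j\rceil$, $\beta_j=n_j-\alpha_j$ and $n=n_1+n_2$. Then
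$n=\lceil\gamma\rceil$ and $\theta=\gamma+1-n$. Let $\xi_1,\xi_2$ be
independent, where $\xi_j$ has the beta law with parameters $\alpha_j,\beta_j$
if $\beta_j>0$, and $\xi_j=1$ if $\beta_j=0$. Stieltjes convolution with
$\delta_0$ gives
\[
z^{-\beta_j}C_{\alpha_j}[\mu_j]=C_{n_j}[\nu_j],\qquad
\nu_j=\int\operatorname{Law}(\xi_jt)\,\mu_j(dt)\in\M^+_{n_j}.
\]
For the same reason $z^{-\beta_1-\beta_2}F\in\CC_n$. So $(\nu_1,\nu_2)$ is
admissible for the orders $n_1,n_2$. By Proposition \ref{odd}, the function
\[
W(s,t)=\E\bigl[\chi_\Omega(\xi_1s,\xi_2t)\,|\xi_1s-\xi_2t|^{1-n}\bigr]
\]
is integrable with respect to $\mu_1\times\mu_2$.

It suffices to show that $W\gtrsim wh^\theta$ when $st<0$ and $h>2$. By
symmetry let $|s|\le|t|$. If $\beta_2>0$, the event
$\{\xi_1>1/2,\ |s|/2<\xi_2|t|\le|s|\}$ has probability
$\gtrsim|s/t|^{\alpha_2}$. Hence
\[
W\gtrsim|s|^{1-n}|s/t|^{\alpha_2}=|s|^{\theta-\alpha_1}|t|^{-\alpha_2}\asymp wh^\theta .
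\]
If $\beta_2=0$, then $n_1=1$ and $\theta=\alpha_1$, and the event
$\{\xi_1>1/2\}$ gives $W\gtrsim|t|^{-\alpha_2}\asymp wh^\theta$.

If $\mu_2=\delta_\infty$, then $\beta_2>0$, and by \eqref{power} we may take for
$\nu_2$ a multiple of $t_+^{\alpha_2-1}$. For $s<-2$ we have
$\nu_2((|s|/2,|s|])\asymp|s|^{\alpha_2}$. The same argument shows that
$|s|^{\theta-\alpha_1}$ is $\mu_1$-integrable over $(-\infty,-2)$.
\end{proof}

\subsection{Orders admitting no size criterion}

In the next two lemmas we allow $\mu_2=\delta_\infty$, provided that
$\alpha_2<m+2$. In that case only the first measure is varied, and $\nu_2$
always means $\delta_\infty$.

\begin{lemma}\label{her}
Suppose that every pair dominated by $(\mu_1,\mu_2)$ is admissible. Then there
are $K,L\ge1$ with the following property. Let $(\nu_1,\nu_2)$ be a dominated
pair such that $\nu_1$ has compact support in $(-\infty,-L)$, and $\nu_2$ has
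compact support in $(L,\infty)$ or equals $\delta_\infty$. Then the density $v$
of $\nu_1\otimes\nu_2$ satisfies
\begin{equation}\label{herin}
v-T_{m+1}v+K\tau^m+\mu_1^L\otimes\nu_2+\nu_1\otimes\mu_2^L\ge0
\quad\text{on }\{|\tau|>L\},
\end{equation}
where $\mu_j^L$ is the restriction of $\mu_j$ to $[-L,L]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{baire} to the closed set of dominated pairs. The resulting
open set contains a pair $(\mu_1^0,\mu_2^0)$ of compactly supported measures.
(If $\mu_2=\delta_\infty$, use the lemma with $N=1$ and put $\mu_2^0=0$.) Choose
$L$ so large that $[-L,L]$ contains their supports, and that
$(\mu_1^0+\nu_1,\mu_2^0+\nu_2)$ lies in the open set for all $\nu_1,\nu_2$ as
above. By Lemma \ref{kernel} there is a polynomial $p$ of degree at most $m+1$
such that
\[
(\mu_1^0+\nu_1)\otimes(\mu_2^0+\nu_2)-p
\]
is positive and has bounded norm. Here and below, bounds are uniform in
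$\nu_1,\nu_2$. The convolution vanishes near $-\infty$ and is $o(\tau^{m+1})$
near $+\infty$. Since $m+1$ is odd, $\deg p\le m$.

By Lemma \ref{est}(i), the three terms involving $\mu_1^0$ or $\mu_2^0$ have
bounded norms. So $\|v-p\|_\gamma$ is bounded. By \eqref{e1}, $v-T_dv$ is
bounded on $[-1/2,1/2]$. Hence the coefficients of $p-T_dv$ are bounded, and so
are those of its truncation $p-T_{m+1}v$. Thus $|p-T_{m+1}v|\le K\tau^m$ for
$|\tau|\ge1$. It remains to note that $\mu_j^0\le\mu_j^L$ and that
$\mu_1^0\otimes\mu_2^0$ is supported in $[-L,L]$.
\end{proof}

We apply this to the homogeneous measures
\begin{equation}\label{hom}
\mu_j=c_j^+t_+^{\sigma_j-1}+c_j^-t_-^{\sigma_j-1},
\qquad c_j^\pm>0,\quad0<\sigma_j<\alpha_j .
\end{equation}

\begin{lemma}\label{bad}
Let $\mu_1$ be as in \eqref{hom}. Assume that either
\begin{itemize}
\item[(i)] $\mu_2$ is as in \eqref{hom}, and $\alpha_1,\alpha_2$ are not both
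even integers; or
\item[(ii)] $\mu_2=\delta_\infty$, and $\sigma_2:=\alpha_2$ is less than $m+2$
and is not an even integer.
\end{itemize}
If $\sigma_1+\sigma_2>m+1$, then $(\mu_1,\mu_2)$ dominates an inadmissible pair.
\end{lemma}

\begin{proof}
We first find $s<0<t$, with $t=\infty$ in case (ii), and $\tau\notin\{s,0,t\}$
such that
\begin{equation}\label{neg}
(k_{s,t}-T_{m+1}k_{s,t})(\tau)<0 .
\end{equation}
If the Taylor coefficient of $k_{s,t}$ of odd degree $m+1$ is nonzero, a small
$\tau$ of suitable sign will do. By \eqref{factor}, this coefficient is a
nonzero multiple of
\[
\sum_{i=0}^{m+1}\binom{\alpha_2-1}{i}\binom{\alpha_1-1}{m+1-i}(1/s)^{i}(1/t)^{m+1-i}.
\]
In case (i) it vanishes identically only if $\alpha_1,\alpha_2\in\N$ and
$\gamma=m+2$, and then both orders are odd. In case (ii) it vanishes only if
$\alpha_2$ is an integer, necessarily odd. In both situations $T_{m+1}k_{s,t}$
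is the polynomial \eqref{factor}, which is positive for $\tau<s$. So
\eqref{neg} holds there.

By continuity, \eqref{neg} holds for $s\in I_1$, $t\in I_2$ and $\tau\in I$,
where these are nondegenerate compact intervals avoiding $0$ (in case (ii), $t$
stays equal to $\infty$). For large $R$ let $\nu_j$ be the restriction of
$\mu_j$ to $RI_j$, and integrate \eqref{herin} over $RI$. By homogeneity,
$v-T_{m+1}v$ contributes $-cR^{\sigma_1+\sigma_2}$ with $c>0$. The other three
terms contribute $O(R^{m+1}+R^{\sigma_2}+R^{\sigma_1})$. So \eqref{herin} fails
for large $R$.
\end{proof}

Let $\Sigma_\sigma=\{c_++c_-e^{-i\pi\sigma}:c_\pm>0\}$. For non-integer $\sigma$
this is an open sector adjacent to the positive half-axis. Hence
\begin{equation}\label{sect}
\Sigma_\sigma\cap\Sigma_{\sigma'}\ne\emptyset
\qquad\text{if}\quad\sin\pi\sigma\,\sin\pi\sigma'>0 .
\end{equation}

\begin{theorem}\label{sizeprod}
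Let $\gamma=\alpha_1+\alpha_2>1$, where $\alpha_1,\alpha_2$ are not both even
integers. The following are equivalent.
\begin{itemize}
\item[(a)] For all $\mu_j\in\M^+_{\alpha_j}$, equation \eqref{prod} has a
positive solution if and only if \eqref{size} holds.
\item[(b)] Every pair dominated by an admissible pair is admissible.
\item[(c)] The numbers $\lceil\alpha_1\rceil,\lceil\alpha_2\rceil$ are odd,
$\lceil\gamma\rceil$ is even, and whenever one of $\alpha_1,\alpha_2$ is an
integer, the other is at most $1$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{suff} and Proposition \ref{nec} give (c)$\Rightarrow$(a), and
(a)$\Rightarrow$(b) is clear. Assume (b).

\emph{The parity conditions.} Write $\sigma=\sigma_1+\sigma_2$ and
\[
\Delta=\{(\sigma_1,\sigma_2):0<\sigma_j<\alpha_j,\ \sigma>m+1\}.
\]
By \eqref{power}, the measures \eqref{hom} give
$F=\omega_1\omega_2z^{\sigma-\gamma}$, where $\omega_j\in\Sigma_{\sigma_j}$ can
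be prescribed. The pair is admissible if $\omega_1\omega_2\in\Sigma_\sigma$.
Suppose that $\sin\pi\sigma_1\sin\pi\sigma>0$ at some point of $\Delta$. Choose
$\omega_1\in\Sigma_{\sigma_1}\cap\Sigma_\sigma$ by \eqref{sect}, and choose
$\omega_2$ close to $1$. The pair is then admissible, and Lemma \ref{bad}
contradicts (b). The same applies to $\sigma_2$.

So $\sin\pi\sigma_j\sin\pi\sigma\le0$ on $\Delta$ for $j=1,2$. These products
change sign across the line $\sigma=m+2$, which therefore misses $\Delta$. Thus
$\gamma\le m+2$, so $\lceil\gamma\rceil$ is even and $\sin\pi\sigma<0$ on
$\Delta$. It follows that $\sin\pi\sigma_j\ge0$ for $\sigma_j$ slightly below
$\alpha_j$. This means that $\lceil\alpha_j\rceil$ is odd.

\emph{The last condition.} If it fails, we may assume that $\alpha_2$ is an odd
integer and $\alpha_1>2$. For $a,b\ge2$ put
\[
G_{a,b}(z)=\frac{a^{\alpha_1}}{(z-a)^{\alpha_1}}
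\left(\frac{b^{\alpha_2}}{(z+b)^{\alpha_2}}+\frac{b^{\alpha_2}}{(z-b)^{\alpha_2}}\right).
\]
By Corollary \ref{suff}, $[G_{a,b}]_\gamma\lesssim b^\theta$. We claim that for
fixed $a$, as $b\to\infty$,
\begin{equation}\label{two}
[G_{a,b}]_\gamma\to0,\qquad
B\,b^{\alpha_2}(T_{m+1}k_{-a,b})(-2a)\to a^{\alpha_2-1}.
\end{equation}
Indeed, let $b>2a$, $x=\tau+a$ and $b_\pm=b\pm a$. For $\pm x>0$,
\[
B\,b^{\alpha_2}(k_{-a,b}+k_{-a,-b})(\tau)
=x^{\alpha_2-1}(b/b_\pm)^{\alpha_2}(1-|x|/b_\pm)_+^{\alpha_1-1}.
\]
This differs from $x^{\alpha_2-1}$ by at most
$q=K_ab^{-1}x^{\alpha_2-1}(1+x^2)$, a polynomial of degree
$\alpha_2+1<\gamma-1$. Adding $q-x^{\alpha_2-1}$ leaves the transform unchanged
and produces a density between $0$ and $2q$. This proves the first limit. The
second holds because $Bb^{\alpha_2}k_{-a,b}$ tends near $0$, with all
derivatives, to the polynomial $(\tau+a)^{\alpha_2-1}$ of even degree at most
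$m$.

Starting from $b_0=2$, put $c_n=2^{-n}b_{n-1}^{-\theta}$ and choose
$a_n>b_{n-1}$ with $2^{-n}c_na_n^\theta\ge n$. Then use \eqref{two} to choose
$b_n>a_n$ with
\[
[G_{a_l,b_n}]_\gamma\le1\quad(l\le n),\qquad
B\,b_n^{\alpha_2}(T_{m+1}k_{-a_n,b_n})(-2a_n)\ge a_n^{\alpha_2-1}/2 .
\]
Define
\[
\mu_1=\sum_{n\ge1}c_na_n^{\alpha_1}\delta_{-a_n},\qquad
\mu_2=\sum_{n\ge1}2^{-n}b_n^{\alpha_2}(\delta_{b_n}+\delta_{-b_n}).
\]
Then $F=\sum_{l,n}c_l2^{-n}G_{a_l,b_n}$. We have
$c_l[G_{a_l,b_n}]_\gamma\lesssim2^{-l}$ both for $l\le n$ and for $l>n$, so the
pair is admissible. By (b), Lemma \ref{her} applies. Take
$\nu_1=c_na_n^{\alpha_1}\delta_{-a_n}$ and
$\nu_2=2^{-n}b_n^{\alpha_2}\delta_{b_n}$ with $n$ large. On $(-\infty,-a_n)$,
inequality \eqref{herin} reads $T_{m+1}v\le K\tau^m$. But
\[
T_{m+1}v(-2a_n)\ge\frac{2^{-n}c_na_n^{\gamma-1}}{2B}\ge\frac{n\,a_n^m}{2B},
\]
which is a contradiction for large $n$.
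\end{proof}

For $\alpha_1=\alpha_2=1$ we obtain the criterion of \cite[Theorem 7.8]{GT}, in
the form \eqref{size}, without any assumption on the supports. The orders left
out of Theorem \ref{sizeprod} are covered by Theorem \ref{incl} and, for
$\gamma=1$, by \cite[Theorem 7.10]{GT} or Theorem \ref{main}(iii).

\section{Size criteria for liftings}

Let $0<\alpha<\gamma$ and $\eta=\gamma-\alpha$. Call $\nu\in\M^+_\alpha$
\emph{liftable} if $C_\alpha[\nu]\in\CC_\gamma$. Theorem \ref{main}, with
$(\alpha_1,\alpha_2)=(\alpha,\eta)$ and the pair $(\nu,\delta_\infty)$,
characterizes liftable measures for all orders. Theorem \ref{incl} says when
every measure is liftable. We now settle when the characterization is a
condition on size. Parts (i) and (ii) below contain
\cite[Theorems 7.18 and 7.16]{GT}, respectively.

\begin{theorem}\label{sizelift}
Assume that $\CC_\alpha\not\subset\CC_\gamma$, and let $\nu\in\M_\alpha^+$.
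\begin{itemize}
\item[(i)] If $\gamma$ is an odd integer and $\alpha<1$, then $\nu$ is liftable
if and only if $\int_{-\infty}^{-1}|s|^{-\alpha}\log|s|\,\nu(ds)<\infty$.
\item[(ii)] If $\lceil\gamma\rceil$ is even and $\eta$ is an odd integer, then
$\nu$ is liftable if and only if $\nu([-y,0])=O(y^{\alpha-\theta})$ as
$y\to\infty$.
\item[(iii)] Let $\lceil\gamma\rceil$ be even and $\eta\notin\N$. If
$\alpha<\theta$, or if $\lceil\alpha\rceil$ and $\lceil\eta\rceil$ are both odd,
then $\nu$ is liftable if and only if
$\int_{-\infty}^{-1}|s|^{\theta-\alpha}\nu(ds)<\infty$.
\item[(iv)] For all remaining orders, some liftable measure dominates a positive
measure which is not liftable.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $d=\gamma-1$ is even and $\eta>d$, so $\widetilde k_{s,\infty}\ge0$ by
\eqref{sign1}. By Theorem \ref{main}, $\nu$ is liftable if and only if
$\int\|\widetilde k_{s,\infty}\|_\gamma\,\nu(ds)<\infty$. For $s<-1$ we have
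$\widetilde k_{s,\infty}(\tau)=|s|^{\eta-1}g(\tau/|s|)$, where
$g(x)\sim cx^d$ as $x\to0$ and $c>0$. Together with \eqref{e1} and \eqref{e3},
this gives $\|\widetilde k_{s,\infty}\|_\gamma\asymp|s|^{-\alpha}\log|s|$ as
$s\to-\infty$. The points $s\ge-L$ contribute a finite amount for every $L$.

(ii) Theorem \ref{main}(ii) gives $u\in\M_\gamma$. By \eqref{sign2}, $u\ge0$ on
$(-1,\infty)$, and
\[
-B\,u(-y)=\int_{(-y,-1)}(y+s)^{\eta-1}\nu(ds)\qquad\text{for a.e. }y>1 .
\]
This integral lies between $(y/2)^{\eta-1}\nu((-y/2,-1))$ and
$y^{\eta-1}\nu((-y,-1))$. Since $m+1-\eta=\alpha-\theta\ge0$, the claim follows
from \eqref{crit}.

(iii) Sufficiency is Corollary \ref{suff}. If $\lceil\alpha\rceil$ and
$\lceil\eta\rceil$ are odd, necessity is Proposition \ref{nec}. If
$\alpha<\theta$, then $\eta>m+1=d$. So for $s<-1$, \eqref{sign1} shows that
$\widetilde k_{s,\infty}\le0$ on $(-\infty,0)$. Moreover,
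\[
\lim_{y\to\infty}\frac{-\widetilde k_{s,\infty}(-y)}{y^m}
=\frac1B\binom{\eta-1}{m}|s|^{\theta-\alpha}>0 .
\]
Points $s\ge-1$ do not contribute to $u(-y)$ for $y>1$. Now use \eqref{crit} and
Fatou's lemma.

(iv) By Theorem \ref{incl} and (i), the remaining orders satisfy $\gamma>1$,
$\eta\notin2\N$ and $\eta<m+2$. By Lemma \ref{bad}(ii), it suffices to find a
liftable $\mu_1$ of the form \eqref{hom} with $\sigma:=\sigma_1+\eta>m+1$, that
is, with
\[
\sigma_1\in I:=(\max(0,\alpha-\theta),\alpha).
\]

If $\eta$ is an odd integer, then $\gamma>m+2$, since we are not in case (ii).
So $\sigma_1=m+2-\eta$ is an odd integer in $I$. The positive measure
$t^{\sigma_1-1}dt$ has zero transform by Lemma \ref{kernel}, and is therefore
liftable.

Let $\eta\notin\N$. By \eqref{power} and \eqref{sect}, we are done if
$\sin\pi\sigma_1\sin\pi\sigma>0$ somewhere in $I$. Suppose not. The zeros of the
two factors are simple and distinct, so neither factor vanishes on $I$. As
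$\sigma$ runs through $(\max(\eta,m+1),\gamma)$, we get $\gamma\le m+2$. Then
$\sin\pi\sigma<0$, and so $\sin\pi\sigma_1>0$, on $I$. Hence either
$\alpha<\theta$, or $2l\le\alpha-\theta<\alpha\le2l+1$ for an integer $l$. In the
latter case $\lceil\alpha\rceil=2l+1$ and $\lceil\eta\rceil=m+1-2l$ are odd. Both
possibilities belong to case (iii), a contradiction.
\end{proof}

\section{Final remarks}

\subsection{}
For the orders where Theorem \ref{sizeprod}(c) fails, and in Theorem
\ref{sizelift}(iv), positivity cannot be characterized by the convergence of
integrals of nonnegative functions against the measures, or by upper bounds on
such integrals. Any condition of that kind passes to smaller measures. This is
why the general criterion \eqref{crit} involves the signed density $u$.

\subsection{}
Theorem \ref{incl} covers any number of factors, whereas our criteria for
individual measures concern one or two factors, as do the questions in
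\cite{GT}. We have not tried to find the best constant in Theorem
\ref{main}(ii).

\begin{thebibliography}{9}

\bibitem{BHMW} L. Brickman, D. J. Hallenbeck, T. H. MacGregor and D. R. Wilken,
\emph{Convex hulls and extreme points of families of starlike and convex
mappings}, Trans. Amer. Math. Soc. \textbf{185} (1973), 413--428.

\bibitem{GT} A. Gomilko and Yu. Tomilov, \emph{On the theory of generalized
Stieltjes transforms}, arXiv:2210.03474.

\bibitem{HW} I. I. Hirschman and D. V. Widder, \emph{The Convolution Transform},
Princeton University Press, Princeton, 1955.

\bibitem{KP} D. Karp and E. Prilepkina, \emph{Generalized Stieltjes transforms:
basic aspects}, arXiv:1111.4271.

\bibitem{So} C.-X. Soong, \emph{Higher-order convex orders under free additive
convolution}, arXiv:2609.35901.

\end{thebibliography}

\end{document}
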